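\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cI{\mathcal I}
\newcommand\m{\mathfrak m}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\res{res}

\begin{document}

\title{Why the $I^{(3)}\subset I^2$ containment fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be the ideal of an arbitrary finite set of points in the complex projective plane. We give a necessary and sufficient condition for a form in $I^{(3)}$ to lie in $I^2$, and deduce two general reasons for the failure of the containment $I^{(3)}\subset I^2$. Every reduced curve of degree $d$ with more than $(3d^2+2d)/20$ points of multiplicity at least three yields a counterexample. So does every free line arrangement without double points, other than a pencil. We also prove that the B\"or\"oczky arrangement of $n$ lines yields a counterexample for every $n\geq 12$.

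\medskip\noindent
\textbf{Mathematics Subject Classification (2020)} 14N20, 13A15, 14C20, 14H50
\end{abstract}

\section{Introduction}

Let $Z\subset\P^2$ be a nonempty finite set and let $I\subset S=\C[x,y,z]$ be its radical ideal. The \emph{symbolic power} $I^{(m)}$ is generated by the forms vanishing to order at least $m$ at every point of $Z$. The theorems of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and Huneke \cite{HoHu} give $I^{(2r)}\subset I^r$ for all $r$. Bisui, H\`a and Mahato \cite{BHM} have recently shown that $I^{(2r-1)}\subset I^r$ once $r$ is large with respect to $I$.

For $r=2$ the latter containment was the subject of a question of Huneke. Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST} found that it fails for the twelve points of the dual Hesse arrangement. It fails also for the Fermat arrangements \cite{DST,HaSe}, for the Klein and Wiman arrangements \cite{Sec,BDHHSS}, and for the real B\"or\"oczky arrangement of twelve lines \cite{Cz}; see \cite{SzSz} for a survey. These examples were established by computer or by calculations with explicit generators and syzygies. Seceleanu's homological criterion \cite{Sec}, extended in \cite{Gri}, organizes such calculations for ideals with three generators. The following problem has remained without a general answer; compare \cite{Jan}.

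\begin{question}\label{q:main}
Which properties of a configuration cause the containment $I^{(3)}\subset I^2$ to fail?
\end{question}

Our starting point is a criterion valid for all $Z$ and all nonzero forms $F\in I^{(3)}$. Every homogeneous homomorphism $I\to S/(F)$ acts by a scalar on the cotangent space at each point of $Z$. We prove in Theorem \ref{thm:criterion} that $F\in I^2$ if and only if these scalars are always the values of a form whose degree is that of the homomorphism. The criterion can be applied without knowing a single generator of $I$. It gives the following three results.

\begin{theorem}\label{thm:dense}
Let $F\in I^{(3)}$ be a squarefree form of degree $d$. If
$$|Z|>\frac{3d^2+2d}{20},$$
then $F\notin I^2$.
\end{theorem}

Thus the failure is forced by the number of singular points alone, whatever their position and whatever the components of the curve. A reduced curve has at most $d(d-1)/6$ points of multiplicity at least three, and arrangements dual to finite subgroups of cubics come within $d/3$ of this bound. For those arrangements we can be more precise.

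\begin{theorem}\label{thm:cubics}
Let $Z$ be the set of triple points, and $F$ the product of the lines, of either
\begin{itemize}
\item[(a)] the arrangement dual to a subgroup of order $n\geq 20$ of the smooth locus of an irreducible plane cubic, with a flex as origin, or
\item[(b)] the B\"or\"oczky arrangement of $n\geq 12$ lines.
\end{itemize}
Then $F\in I^{(3)}\setminus I^2$.
\end{theorem}

The bound in (b) is sharp by the work of Kabat \cite{Kab}. The case $n=12$ is the main result of \cite{Cz}. The authors of that paper report the same outcome of their checks for larger $n$, but we know of no earlier proof for all $n$. The ideals of these configurations are studied further in \cite{KRZ}.

\begin{theorem}\label{thm:free}
Let $F$ define a free line arrangement which has no double points and is not a pencil, and let $Z$ be its singular locus. Then $F\in I^{(3)}\setminus I^2$.
\end{theorem}

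The arrangements known to satisfy this hypothesis are those of Fermat, Klein and Wiman. For them the conclusion is not new, and what the theorem adds is a common reason. We do not settle the case of non-free arrangements without double points, should any exist, and we do not address containments in $I^r$ for $r\geq 3$.

The module $\Hom(I,S/(F))$ is a classical tool in the theory of normalization. It was used for non-isolated hypersurface singularities by de Jong and van Straten \cite{dJvS}. The counting step in Section \ref{sec:dense} is borrowed from the proof of Clifford's theorem.

\section{A criterion}\label{sec:criterion}

We choose coordinates so that $Z$ misses the line $z=0$. Forms, and homogeneous elements of graded modules, are evaluated and localized at points of $Z$ after setting $z=1$. We write $(\cO_P,\m_P)$ for the local ring of $\P^2$ at $P$. By \emph{coordinates at $P$} we mean affine linear coordinates $\xi,\eta$ centered at $P$ with $d\xi\wedge d\eta=dx\wedge dy$.

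Fix a nonzero form $F\in I^{(3)}$ of degree $d$ and consider the graded module
$$N=\Hom_S(I,S/(F)).$$
An element $\sigma\in N_k$ induces at each $P\in Z$ a homomorphism $\m_P\to\cO_P/(F)$, which we also denote by $\sigma$.

\begin{lemma}\label{lem:local}
Let $\xi,\eta$ be coordinates at $P\in Z$ and write $F=c_1\xi+c_2\eta$ with $c_1,c_2\in\m_P^2$. Let $X,Y\in\cO_P$ represent $\sigma(\xi),\sigma(\eta)$. Then there are $u,v\in\cO_P$ with
$$X=v\xi+uc_2,\qquad Y=v\eta-uc_1.$$
In particular
\begin{equation}\label{eq:uv}
\eta X-\xi Y=uF,\qquad c_1X+c_2Y=vF,
\end{equation}
and $\sigma$ acts on $\m_P/\m_P^2$ as the scalar $v(P)$.
\end{lemma}

\begin{proof}
Since $\eta\sigma(\xi)=\xi\sigma(\eta)$, we have $\eta X-\xi Y=uF$ for some $u$. This reads $\eta(X-uc_2)=\xi(Y+uc_1)$, and $\xi,\eta$ is a regular sequence.
\end{proof}

We call $\sigma(P):=v(P)$ the \emph{value} and $\res_P\sigma:=u(P)$ the \emph{residue} of $\sigma$ at $P$. The value is independent of all choices by the last assertion of the lemma. So is the residue, by the first equality in \eqref{eq:uv}. Multiplication by a form $b$ has the values $b(P)$.

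\begin{theorem}\label{thm:criterion}
For a nonzero form $F\in I^{(3)}$ the following are equivalent.
\begin{itemize}
\item[(i)] $F\in I^2$.
\item[(ii)] For every integer $k$ and every $\sigma\in N_k$ there is $b\in S_k$ such that $\sigma(P)=b(P)$ for all $P\in Z$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $S/I$ is Cohen--Macaulay of codimension two, there is a graded free resolution
$$0\longrightarrow K\longrightarrow G\stackrel{\pi}{\longrightarrow}I\longrightarrow 0.$$
Choose any $a\in G_d$ with $\pi(a)=F$. For a homogeneous $\varphi\in\Hom(K,S)$ define
$$\tau_\varphi:G\to S,\qquad \tau_\varphi(e)=\varphi\bigl(Fe-\pi(e)a\bigr).$$
Then $\tau_\varphi(a)=0$ and $\tau_\varphi|_K=F\varphi$. Hence $\tau_\varphi$ induces an element $\sigma_\varphi\in N$ of degree $d+\deg\varphi$.

Any homogeneous $\sigma\in N$ lifts to a map $\tau:G\to S$ with $\tau|_K=F\varphi$ for some $\varphi$. The difference $\tau-\tau_\varphi$ comes from $\Hom(I,S)=S$. So $\sigma-\sigma_\varphi$ is multiplication by a form, and it suffices to test (ii) on the elements $\sigma_\varphi$.

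Let $P\in Z$, keep the notation of Lemma \ref{lem:local}, and choose $e_1,e_2\in G_P$ mapping to $\xi,\eta$. Then
$$a=c_1e_1+c_2e_2+w_P\quad\text{with } w_P\in K_P.$$
We apply $\tau_\varphi$ and use \eqref{eq:uv} with $X=\tau_\varphi(e_1)$ and $Y=\tau_\varphi(e_2)$. This gives $0=vF+F\varphi(w_P)$, so
$$\sigma_\varphi(P)=-\varphi(w_P)(P).$$
Letting $\varphi$ run through a homogeneous basis of $\Hom(K,S)$, we see that (ii) is equivalent to the following condition, for any choice of $a$ and of the local data:
\begin{equation}\label{eq:w}
\text{there is } w\in K_d \text{ with } w\equiv w_P \bmod \m_PK_P \text{ for all } P\in Z.
\end{equation}

Suppose that \eqref{eq:w} holds. Then $a-w\in\m_PG_P$ for all $P\in Z$, so all coordinates of $a-w$ lie in $I$. Therefore $F=\pi(a-w)\in I^2$.

Conversely, suppose that $F\in I^2$. Then $F=(\pi\otimes\pi)(q)$ for a homogeneous $q\in G\otimes G$, which we may take to be symmetric. We choose $a=(1\otimes\pi)(q)$. At $P\in Z$ the elements $e_1,e_2$ are part of a basis of $G_P$. Modifying the other basis vectors, we get
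$$G_P=\cO_Pe_1\oplus\cO_Pe_2\oplus G'\quad\text{with } G'\subset K_P.$$
If $q_{ij}$ are the coefficients of $q$ in this basis, then
$$F=q_{11}\xi^2+2q_{12}\xi\eta+q_{22}\eta^2.$$
As $F\in\m_P^3$, the elements $q_{11},q_{12},q_{22}$ lie in $\m_P$. So we may take $c_1=q_{11}\xi+q_{12}\eta$ and $c_2=q_{12}\xi+q_{22}\eta$. With this choice $w_P\in\m_PG'\subset\m_PK_P$, and \eqref{eq:w} holds with $w=0$.
\end{proof}

We shall mostly use a numerical consequence of the criterion. Put
$$\delta(j)=|Z|-\dim(S/I)_j,\qquad V_k=\{\sigma\in N_k:\ \sigma(P)=0\text{ for all }P\in Z\}.$$
For $j\geq0$ we have $\delta(j)\geq|Z|-\binom{j+2}{2}$.

\begin{corollary}\label{cor:count}
If $F\in I^2$ and $0\leq k<d$, then $\dim V_k\geq\delta(d-3-k)$.
\end{corollary}

\begin{proof}
The form $F$ annihilates $\Ext^1(I,S)=\Ext^2(S/I,S)$. So applying $\Hom(I,-)$ to $0\to S(-d)\to S\to S/(F)\to0$ gives an exact sequence
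$$0\longrightarrow S/(F)\longrightarrow N\longrightarrow\Ext^2(S/I,S)(-d)\longrightarrow0.$$
By graded local duality, $\Ext^2(S/I,S)_{k-d}$ is dual to the cokernel of the evaluation map $S_{d-3-k}\to\C^Z$. Hence $\dim N_k=\dim S_k+\delta(d-3-k)$. By Theorem \ref{thm:criterion}, the value map $N_k\to\C^Z$ has rank at most $\dim S_k$.
\end{proof}

From now on $F$ is squarefree and $C$ is the curve $F=0$. Choose a form $g\in I$ coprime to $F$. An element $\sigma\in N_k$ is then multiplication by the rational section $s=\sigma(g)/g$ of $\cO_C(k)$, and we identify $\sigma$ with $s$. This section is regular on $C\setminus Z$. Near $P\in Z$, Lemma \ref{lem:local} says that
\begin{equation}\label{eq:iota}
s=v+u\iota,\qquad\text{where }\ \iota\xi=c_2,\quad \iota\eta=-c_1.
\end{equation}
The last two equations define $\iota$ in the total ring of fractions of $\cO_{C,P}$. If $s\in V_k$, then $s\m_P\subset\m_P^2\cO_{C,P}$.

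In particular, let $C$ be a union of lines. Then an element of $V_k$ restricts on each line to a form of degree $k$ vanishing at the points of $Z$ on that line. These forms agree at all intersection points outside $Z$.

\begin{example}
The dual Hesse arrangement has $d=9$ lines and twelve triple points, four on each line. Hence $V_3=0$, whereas $\delta(3)\geq12-10>0$. Corollary \ref{cor:count} gives $F\notin I^2$, which is the main result of \cite{DST}.
\end{example}

\section{Curves with many triple points}\label{sec:dense}

Corollary \ref{cor:count} bounds $\dim V_k$ from below. We bound it from above by multiplying sections. Let $c$ be the number of irreducible components of $C$, and let $\cI$ be the ideal sheaf of $Z$.

\begin{lemma}\label{lem:clifford}
If $0\leq 2k<d$, then $2\dim V_k-c\leq\dim (I^{(2)})_{2k}$.
\end{lemma}

\begin{proof}
At $P\in Z$ choose coordinates such that $\xi\eta$ is not a zero divisor on $C$. Since $F\in\m_P^3$, we can write $F=\alpha\xi^2+\beta\eta^2$ with $\alpha,\beta\in\m_P$. Taking $c_1=\alpha\xi$ and $c_2=\beta\eta$ in \eqref{eq:iota}, we get $\iota^2=-\alpha\beta$. Moreover $\iota\m_P\subset\m_P^2\cO_{C,P}$. Elements of $V_k$ have the form $v+u\iota$ with $v\in\m_P$, so a product of two of them lies in $\m_P^2\cO_{C,P}$. Thus the span $W$ of all such products is contained in
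$$H^0\bigl(\cI^2\cO_C(2k)\bigr)=(I^{(2)})_{2k}.$$
The equality follows from the sequence $0\to\cO_{\P^2}(-d)\to\cI^2\to\cI^2\cO_C\to0$.

Let $C_1,\dots,C_c$ be the components of $C$. Let $U_i$ be the restriction to $C_i$ of the space of elements of $V_k$ which vanish on $C_1,\dots,C_{i-1}$. Define $W_i$ from $W$ in the same way. Then $\dim V_k=\sum\dim U_i$ and $\dim W=\sum\dim W_i$, and $W_i$ contains all products of two elements of $U_i$. At a fixed smooth point of $C_i$, the nonzero elements of $U_i$ have $\dim U_i$ distinct orders of vanishing. Their products have at least $2\dim U_i-1$ distinct orders. Hence $\dim W_i\geq2\dim U_i-1$, and we sum over $i$.
\end{proof}

\begin{lemma}\label{lem:adjoint}
We have
$$\dim (I^{(2)})_{d-2}=\binom d2-3|Z|,\qquad \dim (I^{(2)})_{d-3}\leq\binom{d-1}2-3|Z|+c-1.$$
\end{lemma}

\begin{proof}
Let $\nu:\widetilde C\to C$ be the normalization and let $\mathfrak a\subset\cO_{\P^2}$ be the adjoint ideal, that is, the preimage of the conductor. The classical sequence
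$$0\longrightarrow\cO_{\P^2}(-3)\longrightarrow\mathfrak a(d-3)\longrightarrow\nu_*\omega_{\widetilde C}\longrightarrow0$$
gives $h^1(\mathfrak a(d-3))=c-1$ and $h^1(\mathfrak a(d-2))=0$. An adjoint vanishes to order at least $m-1$ at a point of multiplicity $m$, so $\mathfrak a\subset\cI^2$. The quotient has finite length, and therefore $h^1(\cI^2(j))\leq h^1(\mathfrak a(j))$. It remains to use $h^0(\cI^2(j))=\binom{j+2}2-3|Z|+h^1(\cI^2(j))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Assume that $F\in I^2$. We combine Corollary \ref{cor:count} with the two lemmas, and use $c\leq d$. For even $d$ we take $k=(d-2)/2$ and obtain
$$2\Bigl(|Z|-\frac{d(d-2)}8\Bigr)-c\leq\frac{d(d-1)}2-3|Z|.$$
Thus $20|Z|\leq3d^2-4d+4c\leq3d^2$. For odd $d$ we take $k=(d-3)/2$ and obtain
$$2\Bigl(|Z|-\frac{d^2-1}8\Bigr)-c\leq\frac{(d-1)(d-2)}2-3|Z|+c-1.$$
Thus $20|Z|\leq3d^2-6d-1+8c\leq3d^2+2d-1$. Both conclusions contradict the hypothesis.
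\end{proof}

The coefficient $3/20$ cannot be replaced by a number smaller than $1/8$.

\begin{example}\label{ex:maclane}
Deleting a line from the dual Hesse arrangement leaves eight lines with eight triple points. By B\'ezout's theorem no five of these points are collinear and they do not all lie on a conic. So they impose independent conditions on cubics, and $I$ is $4$-regular. By \cite[Theorem 1.1]{GGP}, the ideals $I^2$ and $I^{(2)}$ agree in degrees at least twice the regularity of $I$. Hence the product of the eight lines lies in $I^2$.

Now pull back by a general endomorphism of $\P^2$ given by forms of degree $e$. We get a reduced curve of degree $d=8e$ with $d^2/8$ triple points, whose equation lies in the square of their ideal.
\end{example}

\section{Arrangements dual to points on a cubic}\label{sec:cubics}

Let $\Gamma$ be an irreducible cubic in the dual plane, with the group law on its smooth locus having a flex as origin. Let $H$ be a subgroup of order $n\geq5$. We write $L_a$ for the line corresponding to $a\in H$, and $Z$ for the set of triple points of this arrangement. Here $d=n$.

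No four of the lines are concurrent. Three distinct lines $L_a,L_b,L_c$ are concurrent exactly when $a+b+c=0$. Consequently the double points are the points $L_a\cap L_{-2a}$ with $3a\neq0$. Counting the solutions of $a+b+c=0$ with distinct entries gives
\begin{equation}\label{eq:t3}
|Z|=\frac{n^2-3n+2\,|H[3]|}6,
\end{equation}
where $H[3]$ is the $3$-torsion subgroup.

\begin{lemma}\label{lem:V}
If $n$ is even, then $V_{n/2-2}=0$. If $n$ is odd, then $V_{(n-5)/2}=0$, and $\dim V_{(n-3)/2}$ is at most the number of nontrivial cycles of the permutation $a\mapsto-2a$ of $H$. That number is at most $n/3$.
\end{lemma}

\begin{proof}
A line with $\mu$ double points contains $(n-1-\mu)/2$ triple points.

Let $n$ be even and $s\in V_{n/2-2}$. Let $B$ be the set of those $a$ for which $s|_{L_a}\neq0$. For $a\in B$, the form $s|_{L_a}$ vanishes at no more than
$$\frac n2-2-\frac{n-1-\mu}2=\frac{\mu-3}2$$
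of the $\mu$ double points on $L_a$. So $\mu\geq3$, and $s$ is nonzero at three or more of them. The second line through each such point is also indexed by $B$. Thus every vertex of the graph on $B$ with edges $\{a,-2a\}$ has degree at least three. This graph has at most $|B|$ edges, so $B$ is empty.

Let $n$ be odd. The permutation has no cycle of length two, since $4a=a$ implies $-2a=a$. So it has at most $n/3$ nontrivial cycles. If $3a=0$, then $L_a$ contains $(n-1)/2$ triple points. Otherwise it contains two double points and $(n-3)/2$ triple points. This shows that $V_{(n-5)/2}=0$.

An element $s\in V_{(n-3)/2}$ vanishes on the lines of the first kind. On a line of the second kind it is determined up to a scalar, and it is zero as soon as it vanishes at a double point. Thus $s|_{L_a}=0$ implies $s|_{L_{-2a}}=0$, and each nontrivial cycle contributes at most one dimension.
\end{proof}

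\begin{proof}[Proof of Theorem \ref{thm:cubics}(a)]
For even $n\geq20$, formula \eqref{eq:t3} gives
$$\delta\Bigl(\frac n2-1\Bigr)\geq\frac{n(n-3)}6-\frac{n(n+2)}8=\frac{n(n-18)}{24}>0.$$
For odd $n\geq21$ it gives
$$\delta\Bigl(\frac{n-3}2\Bigr)\geq\frac{n(n-3)}6-\frac{n^2-1}8=\frac{n^2-12n+3}{24}>\frac n3.$$
In both cases Corollary \ref{cor:count} and Lemma \ref{lem:V} show that $F\notin I^2$.
\end{proof}

The B\"or\"oczky arrangement \cite{FP} consists of the $n$ real lines joining the points $t$ and $-t^{-2}$ of the unit circle, where $t^n=1$. When the two points coincide one takes the tangent. Using the complex coordinate of the real plane and its conjugate as $x$ and $y$, these lines are
$$t^2x-ty=(t^3-1)z,\qquad t^n=1.$$
They are dual to the group of $n$-th roots of unity on a nodal cubic, so \eqref{eq:t3} and Lemma \ref{lem:V} apply. The triple points are
$$(t_1+t_2+t_3\,:\,t_1t_2+t_1t_3+t_2t_3\,:\,1),$$
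where $t_1,t_2,t_3$ are distinct $n$-th roots of unity with $t_1t_2t_3=1$. The next lemma rests on the familiar cyclic symmetry of the characters of $\mathrm{SU}(3)$ at roots of unity.

\begin{lemma}\label{lem:delta}
For the B\"or\"oczky arrangement and $0\leq j\leq n-3$, the number $\delta(j)$ is at least the number of triples $(p,q,r)$ of positive integers, counted up to cyclic permutation, such that
$$p+q+r=n\quad\text{and}\quad p,q,r\leq n-j-3.$$
\end{lemma}

\begin{proof}
Fix an ordering of $t_1,t_2,t_3$ for each point of $Z$. For positive integers with $p+q+r=n$, define a function on $Z$ by
$$A(p,q,r)=\det\bigl(t_i^{p+q},\ t_i^q,\ 1\bigr)_{i=1,2,3}.$$
Multiplying the $i$-th row by $t_i^r$ and permuting the columns cyclically shows that $A(p,q,r)=A(q,r,p)$. The number of cyclic classes of such triples is $\frac13\bigl(\binom{n-1}2+2\bigr)$ if $3\mid n$, and $\frac13\binom{n-1}2$ otherwise. By \eqref{eq:t3} it equals $|Z|$.

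Write a form of degree $j$ in terms of $t_1,t_2,t_3$ and multiply it by the Vandermonde determinant, which vanishes nowhere on $Z$. The result is an alternating polynomial of degree at most $j+2$ in each $t_i$. Since $t_1t_2t_3=1$, on $Z$ it is a linear combination of the functions $A(p,q,r)$ with $p+q\leq j+2$, that is, with $r\geq n-j-2$. So $\dim(S/I)_j$ is at most the number of classes having an entry at least $n-j-2$. Subtracting from $|Z|$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubics}(b)]
For even $n\geq12$ we have $3(n/2-2)\geq n$. Hence $\delta(n/2-1)>0$ by Lemma \ref{lem:delta}, while $V_{n/2-2}=0$.

For odd $n\geq15$ we have $3(n-5)/2\geq n$. Hence $\delta((n-1)/2)>0$, while $V_{(n-5)/2}=0$.

For $n=13$ the triples $(5,5,3)$ and $(5,4,4)$ give $\delta(5)\geq2$. Since $-2$ is a primitive root modulo $13$, we have $\dim V_5\leq1$.

In all three cases $F\notin I^2$ by Corollary \ref{cor:count}.
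\end{proof}

\section{Free arrangements}\label{sec:free}

Let $F=l_1\cdots l_d$ define a line arrangement which is not a pencil and has no double points. Let $Z$ be its singular locus, and let $m_P\geq3$ be the number of lines through $P\in Z$. In this section we construct elements of $N$ directly and detect their values by means of residues.

At $P\in Z$ we choose coordinates in which $\xi=0$ is a line of the arrangement. Then $F=\varepsilon\xi q$, where $\varepsilon$ is a unit and $q$ is a binary form of degree $m_P-1$ in $\xi,\eta$. We use \eqref{eq:iota} with $c_1=\varepsilon q$ and $c_2=0$. Thus $\iota$ equals $-\varepsilon q/\eta$ on the line $\xi=0$ and vanishes on the other lines through $P$.

\begin{lemma}\label{lem:residue}
For $s\in N_k$ and $b\in S_{d-3-k}$ we have $\sum_{P\in Z}b(P)\res_Ps=0$.
\end{lemma}

\begin{proof}
On the chart $z=1$, the dualizing sheaf $\omega_C=\cO_C(d-3)$ is generated by the Poincar\'e residue $\varpi$ of $dx\wedge dy/F$. The form $bs\varpi$ is a rational section of $\omega_C$ which is regular outside $Z$. By the residue theorem on each line, the sum of its residues on all branches at all points of $Z$ is zero.

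Near $P$ write $s=v+u\iota$. The form $bv\varpi$ is a regular section of $\omega_C$, so its residues on the branches at $P$ add up to zero. The form $bu\iota\varpi$ is supported on the line $\xi=0$, where $\varpi=d\eta/(\varepsilon q)$. There it equals $-bu\,d\eta/\eta$, which has residue $-b(P)u(P)$.
\end{proof}

A derivation $\theta$ of $S$ is \emph{logarithmic} if $l_i$ divides $\theta(l_i)$ for all $i$. Suppose that the coefficients of such a $\theta$ are forms of degree $r$. Let $s_\theta$ be the rational section of $\cO_C(r-1)$ which equals $\theta(l_i)/l_i$ on the line $l_i=0$. On the chart $z=1$ we put
$$\lambda=\theta(z),\qquad\bar\theta=(\theta(x)-\lambda x)\,\partial_x+(\theta(y)-\lambda y)\,\partial_y,$$
so that $\theta(l_i)=\lambda l_i+\bar\theta(l_i)$.

\begin{lemma}\label{lem:theta}
Near $P\in Z$ there are $e,w\in\cO_P$ with
$$\bar\theta=e\,(\xi\partial_\xi+\eta\partial_\eta)+w\,\varepsilon q\,\partial_\eta.$$
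We have $s_\theta\in N_{r-1}$, with
$$s_\theta(P)=\lambda(P)+e(P),\qquad\res_Ps_\theta=(m_P-1)\,w(P).$$
The form $\theta(l_i)/l_i$ takes at $P$ the value $\lambda(P)+e(P)$ if $l_i(P)=0$, and the value $\lambda(P)$ otherwise.
\end{lemma}

\begin{proof}
Define $e$ by $\bar\theta(\xi)=e\xi$. Then $\bar\theta-e(\xi\partial_\xi+\eta\partial_\eta)=h\partial_\eta$ for some $h$. Every linear factor $l$ of $q$ divides $h\,\partial_\eta l$, and $\partial_\eta l$ is a nonzero constant. So $q$ divides $h$, which proves the first claim. In particular $\bar\theta$ vanishes at $P$.

For each line $l_i$ through $P$ we obtain
$$\theta(l_i)/l_i=\lambda+e+w\varepsilon\,\frac{q\,\partial_\eta l_i}{l_i}.$$
The last fraction is a form of degree $m_P-2\geq1$ in $\xi,\eta$. Together with the vanishing of $\bar\theta$ at $P$, this proves the last claim.

If $l_i$ divides $q$, then the fraction agrees with $\partial_\eta q$ on the line $l_i=0$. For the line $\xi=0$ it is zero, while $\partial_\eta q=(m_P-1)q/\eta$ on that line. Hence near $P$
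$$s_\theta=(\lambda+e+w\varepsilon\,\partial_\eta q)+(m_P-1)\,w\,\iota.$$
As $C$ is smooth outside $Z$, multiplication by $s_\theta$ maps $\cI$ into $\cO_C(r-1)$. Taking global sections of all twists gives an element of $N_{r-1}$. Its value and residue are read off from the displayed formula.
\end{proof}

The arrangement is \emph{free} if its logarithmic derivations form a free $S$-module. This module then has a basis consisting of the Euler derivation and two homogeneous derivations $\theta_1,\theta_2$, with coefficients of degrees $d_1,d_2$. By Saito's criterion the determinant of the coefficient matrix of this basis is a nonzero constant multiple of $F$, so $d_1+d_2=d-1$; see \cite[Chapter 4]{OT}.

\begin{proof}[Proof of Theorem \ref{thm:free}]
After rescaling $\theta_1$, Saito's criterion reads $\bar\theta_1\wedge\bar\theta_2=F\,\partial_x\wedge\partial_y$. Let $e_j,w_j$ be the functions attached to $\theta_j$ at $P\in Z$ by Lemma \ref{lem:theta}. Then
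\begin{equation}\label{eq:saito}
e_1w_2-e_2w_1=1.
\end{equation}

Assume that $F\in I^2$. By Theorem \ref{thm:criterion} there are forms $b_j$ of degree $d_j-1$ with $b_j(P)=s_{\theta_j}(P)$ for all $P\in Z$. Consider the forms
$$h_j=b_j-\theta_j(l_1)/l_1,\qquad j=1,2.$$
By Lemma \ref{lem:theta}, we have $h_j(P)=0$ if $l_1(P)=0$, and $h_j(P)=e_j(P)$ otherwise.

Since $(d_1-1)+(d_2-1)=d-3$, Lemma \ref{lem:residue} applies to the pairs $(s_{\theta_2},h_1)$ and $(s_{\theta_1},h_2)$. Using \eqref{eq:saito} we get
$$0=\sum_{P\in Z}\bigl(h_1(P)\res_Ps_{\theta_2}-h_2(P)\res_Ps_{\theta_1}\bigr)=\sum_{P\in Z,\ l_1(P)\neq0}(m_P-1).$$
The arrangement is not a pencil, so some singular point lies off the line $l_1=0$. The last sum is therefore positive, a contradiction.
\end{proof}

Drabkin and Seceleanu \cite{DS} decided the containment for the singular loci of all complex reflection arrangements. Theorem \ref{thm:free} gives a combinatorial obstruction for arbitrary free arrangements.

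\begin{corollary}
Let $\mathcal A$ be a free central hyperplane arrangement in $\C^n$ and let $J$ be the radical ideal of its singular locus. Suppose that there is a flat $X$ of codimension three such that every flat of codimension two containing $X$ lies on at least three hyperplanes. Then $J^{(3)}\not\subset J^2$.
\end{corollary}

\begin{proof}
Localizations of free arrangements are free \cite[Chapter 4]{OT}. So the hyperplanes containing $X$ define a line arrangement to which Theorem \ref{thm:free} applies. Let $F$ and $I$ be its equation and the ideal of its singular locus. The local ring $R$ of $\C^n$ at the generic point of $X$ is faithfully flat over $S_{(x,y,z)}$, and $JR=IR$. Since $I^2$ is homogeneous, $F\notin I^2S_{(x,y,z)}$. Thus $F\in J^{(3)}R\setminus J^2R$.
\end{proof}

We close with two problems left open by our arguments. By Theorem \ref{thm:dense} and Example \ref{ex:maclane}, the constant in the first one lies between $1/8$ and $3/20$.

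\begin{question}
What is the least constant $\gamma$ such that every squarefree form of degree $d$ in $I^{(3)}\cap I^2$ satisfies $|Z|\leq\gamma d^2+o(d^2)$?
\end{question}

\begin{question}
Does Theorem \ref{thm:free} hold without the assumption of freeness?
\end{question}

\end{document}
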